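# On the largest singular values of high-dimensional sample autocovariance matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** The leading singular values of lagged sample autocovariance matrices are the usual tool for finding a few serially dependent directions in a high-dimensional time series. We determine their null distribution when the dimension $p$ and the sample size $T$ grow proportionally. They fluctuate on the scale $T^{-2/3}$ and follow the Tracy–Widom law, for any fixed number of lags and any cross-sectional covariance matrix with a regular upper edge. The law holds if and only if the innovations satisfy $u^4\,\mathbb P(|\xi|>u)\to0$, so a finite fourth moment suffices. The theorem also covers block Toeplitz and past–future block Hankel matrices of sample autocovariances. Under factor alternatives we find the exact number of outliers and show that the remaining leading eigenvalues keep their null law. This gives tests for white noise and for the number of outliers that require no estimation of the covariance matrix or of the fourth moment.

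## 1. Introduction

Two of the first questions about a high-dimensional time series are whether it is serially correlated and, if so, in how many directions. Both are usually approached through the matrix
$$M_q=\sum_{\tau=1}^q\widehat\Sigma_\tau\widehat\Sigma_\tau^*,$$
where $\widehat\Sigma_\tau$ is the sample autocovariance matrix at lag $\tau$. Li, Lam, Yao and Yao (2019) test for white noise with its trace. Lam and Yao (2012) count factors with its leading eigenvalues.

The trace is now well understood, and Chang, He, Li and Lin (2026) calibrate a version of it for general dimensions. Tests based on the largest sample cross-correlation are also available (Chang, Yao and Zhou, 2017). These procedures are designed for dependence that is spread over many directions or concentrated on a few coordinates. A factor of bounded strength with spread-out loadings is of neither kind. It moves the trace by a bounded number of standard deviations, and each correlation by $O(1/p)$. It can nevertheless separate one eigenvalue of $M_q$ from the others. To exploit this, one needs the null distribution of the largest eigenvalues.

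The existing results on these eigenvalues are mostly of first order. For one lag and identity covariance, Li, Pan and Yao (2015) found the limiting spectral distribution, and Wang and Yao (2016) found the limit of the largest eigenvalue. Li, Wang and Yao (2017) located the outliers produced by factors. Bhattacharjee and Bose (2016) treat spectral distributions of polynomials in several lags. Loubaton and Tieplova (2019) and Tieplova and Loubaton (2021) locate the spectrum of the past–future matrix for complex Gaussian noise. Bi, Han, Nie and Yang (2022) prove asymptotic normality for diverging spikes. To our knowledge the null fluctuations were unknown, even for one lag and spherical Gaussian noise.

For sample covariance matrices the corresponding theory is highly developed. See Johnstone (2001), El Karoui (2007), Lee and Schnelli (2016), Knowles and Yin (2017), Ding and Yang (2018), and Chen and Lyu (2026). It does not apply here, because $M_q$ is a polynomial of degree four in a single data matrix and its time shifts. The closest result involving lags is that of Bykhovskaya and Gorin (2022), who couple certain Gaussian canonical correlations with a Jacobi ensemble.

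This paper proves the Tracy–Widom law for a class of block matrices of sample autocovariances that includes a linearization of $M_q$. The condition on the innovations is necessary and sufficient. It is the one found by Lee and Yin (2014) for Wigner matrices and by Ding and Yang (2018) for sample covariance matrices with diagonal population. We also obtain the law of the first non-outlying eigenvalues in a factor model.

The proof has two parts. For Gaussian data we expand in ribbon graphs and reduce each graph to a skeleton. This approach to the spectral edge goes back to Soshnikov (1999), Okounkov (2000) and Feldheim and Sodin (2010); see also Liu and Zou (2025) and, for the reduction, Chapuy, Marcus and Schaeffer (2009). The new point is that a difference of lags is conserved along each edge of the skeleton, and only edges with difference zero are critical.

For general data we use the interpolation of Knowles and Yin (2017), and we carry a smooth cutoff through it in the spirit of Tao and Vu (2011). The cutoff is designed so that all derivative bounds are deterministic. As a result, no local law has to be proved separately for non-Gaussian data.

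Section 2 states the results and the tests. Section 3 derives them from three propositions, which are proved in the appendices.

## 2. A largest-root test for high-dimensional white noise

Let $x_1,\dots,x_T\in\mathbb R^p$ be the observations, and let $*$ denote transposition. With time indices read modulo $T$, put
$$\widehat\Sigma_\tau=\frac1T\sum_{t=1}^Tx_tx_{t-\tau}^*.$$
The null hypothesis is
$$x_t=\Sigma^{1/2}\xi_t,\qquad \xi_t=(\xi_{1t},\dots,\xi_{pt})^*,\tag{2.1}$$
where $\Sigma$ has eigenvalues $\sigma_1\ge\dots\ge\sigma_p\ge0$.

Fix a nonempty set of lags $\mathcal L\subset\{0,\dots,q\}$. Fix also a nonzero, symmetric, irreducible matrix $A=(A_{\ell k})_{\ell,k\in\mathcal L}$ with nonnegative entries. We study the eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$ of the symmetric block matrix
$$H=\big(A_{\ell k}\widehat\Sigma_{k-\ell}\big)_{\ell,k\in\mathcal L}.\tag{2.2}$$
The main examples are as follows.

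- Let $\mathcal L=\{0,\dots,q\}$ and $A_{0\tau}=A_{\tau0}=1$ for $\tau\ge1$, with all other entries zero. The positive eigenvalues of $H$ are then the square roots of those of $M_q$.
- The adjacency matrix of a single edge $\{0,\tau\}$ gives the singular values of $\widehat\Sigma_\tau$.
- A complete bipartite graph gives the singular values of the past–future matrix.
- The matrix of ones gives the block Toeplitz matrix of sample autocovariances.

### 2.1. High-dimensional asymptotics

For $z>0$ and $y=(g_\ell,m_\ell)_{\ell\in\mathcal L}$, put
$$Q_\ell=(z-m_\ell\Sigma)^{-1},\qquad P=A\,(I-\operatorname{diag}(g)A)^{-1},$$
and consider the system
$$g_\ell=\frac1T\operatorname{Tr}(\Sigma Q_\ell),\qquad m_\ell=P_{\ell\ell},\qquad \ell\in\mathcal L.\tag{2.3}$$
We write it as $y=\Phi(z,y)$. A solution is *admissible* if it is nonnegative and the Neumann series of both inverses converge. Let $\lambda_+$ be the infimum of the $z>0$ for which an admissible solution exists.

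The map $\Phi$ is a power series in $(1/z,y)$ with nonnegative coefficients. Hence, for $z>\lambda_+$, its iterates started at $0$ increase to the smallest admissible solution $y(z)$. This solution is itself a power series in $1/z$ with nonnegative coefficients. We write $Q_\ell(z)$ and $P(z)$ for the corresponding matrices, and define all three at $\lambda_+$ by monotone limits.

We make three assumptions.

1. The $\xi_{it}$ are independent copies of a fixed real variable $\xi$ with mean $0$ and variance $1$.
2. The ratio $c_p=p/T$ converges to a limit in $(0,\infty)$ as $T\to\infty$.
3. For some fixed $\delta>0$, we have $\sigma_1\le1/\delta$, $\operatorname{Tr}\Sigma\ge\delta p$, and $\sigma_1m_\ell(z)\le(1-\delta)z$ for all $\ell$ and all $z>\lambda_+$.

The last inequality prevents $\Sigma$ itself from creating an outlier. It follows from the standard condition of El Karoui (2007), namely $\limsup\sigma_1\varrho<1$, where $\varrho\in(0,1/\sigma_1)$ solves
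$$\frac1T\sum_i\Big(\frac{\sigma_i\varrho}{1-\sigma_i\varrho}\Big)^2=1.$$
Indeed, the proof of Lemma A.1 shows that $m_\ell(z)/z<\varrho$. In particular Assumption 3 holds for $\Sigma=I$. Nothing is assumed about the eigenvectors of $\Sigma$.

By Lemma A.1, at $z=\lambda_+$ there is a positive vector $\phi=(\phi^g,\phi^m)$, unique up to a scalar, such that
$$\phi^g_\ell=\frac{\phi^m_\ell}{T}\operatorname{Tr}\big[(\Sigma Q_\ell)^2\big],\qquad \phi^m_\ell=\sum_kP_{\ell k}^2\,\phi^g_k.$$
We fix the scalar, and define $\omega$, by
$$\omega=\sum_\ell\frac{\phi^m_\ell}{T}\operatorname{Tr}\big[\Sigma Q_\ell^2\big]=\sum_\ell\frac{(\phi^m_\ell)^3}{T}\operatorname{Tr}\big[(\Sigma Q_\ell)^3\big]+\operatorname{Tr}\big[(P\operatorname{diag}\phi^g)^3\big].\tag{2.4}$$
Both $\lambda_+$ and $\omega$ stay bounded away from $0$ and $\infty$.

Let $\mathfrak a_1>\mathfrak a_2>\cdots$ be the Airy$_1$ point process. It is the limit of $n^{2/3}(\lambda_j-2)$ for the $n\times n$ Gaussian orthogonal ensemble (GOE) with limiting spectrum $[-2,2]$. The variable $\mathfrak a_1$ has the Tracy–Widom law of type 1.

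**Theorem 2.1.** *Assume (2.1) and Assumptions 1–3. If*
$$\lim_{u\to\infty}u^4\,\mathbb P(|\xi|>u)=0,\tag{2.5}$$
*then for every fixed $k$,*
$$(\omega T)^{2/3}\,(\lambda_j-\lambda_+)_{j\le k}\ \xrightarrow{d}\ (\mathfrak a_j)_{j\le k}.\tag{2.6}$$
*If (2.5) fails, then $\limsup_T\mathbb P(\lambda_1>C)>0$ for every $C$. In that case (2.6) fails already for $k=1$.*

**Remark 2.1.** The circular convention is inessential. The limit (2.6) holds with the same constants if $\widehat\Sigma_{k-\ell}$ in (2.2) is replaced by $T^{-1}\sum_{t=q+1}^Tx_{t-\ell}x_{t-k}^*$. One may also center each of these lagged series by its sample mean. This is proved in Section 3.4.

### 2.2. The leading eigenvalues of $M_q$

Let $\mu_1\ge\mu_2\ge\cdots$ be the eigenvalues of $M_q$, and take $A$ as in the first example.

**Corollary 2.1.** *Under (2.1), (2.5) and Assumptions 1–3,*
$$\frac{(\omega T)^{2/3}}{2\lambda_+}\,(\mu_j-\lambda_+^2)_{j\le k}\ \xrightarrow{d}\ (\mathfrak a_j)_{j\le k}.$$
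*If $\Sigma=I$, let $w_+$ be the positive root of $2w^3+\{1+(q+1)c_p\}w^2=qc_p^2$, and put $\mu_+=(1+w_+)(c_p+w_+)(qc_p+w_+)/w_+$. Then*
$$\frac{T^{2/3}\,(\mu_j-\mu_+)_{j\le k}}{\{\mu_+^2\,(1+qc_p^2/w_+^3)\}^{1/3}}\ \xrightarrow{d}\ (\mathfrak a_j)_{j\le k}.$$

For $q=1$ and $p=T$, the center is $27/4$ and the scale is $3^{8/3}2^{-4/3}T^{-2/3}$.

### 2.3. Factor alternatives

Now suppose that
$$x_t=f_t+\Sigma^{1/2}\xi_t,\tag{2.7}$$
where $F=T^{-1/2}(f_1,\dots,f_T)$ is deterministic, with bounded rank and bounded norm. Random factors independent of the noise are covered by conditioning.

Let $\widehat\Sigma^f_\tau$ be the sample autocovariances of $(f_t)$, and define
$$\Xi(z)=\Big(P_{\ell k}(z)\,Q_\ell(z)^{1/2}\,\widehat\Sigma^f_{k-\ell}\,Q_k(z)^{1/2}\Big)_{\ell,k\in\mathcal L}.$$
Write $\widetilde\lambda_j$ for the eigenvalues of (2.2) under (2.7).

**Theorem 2.2.** *Assume (2.5) and Assumptions 1–3. Suppose that, for fixed $r\ge0$ and $\delta'>0$, exactly $r$ eigenvalues of $\Xi(\lambda_+)$ exceed $1+\delta'$ and all others are below $1-\delta'$. Then*
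$$(\omega T)^{2/3}\,(\widetilde\lambda_{r+j}-\lambda_+)_{j\le k}\ \xrightarrow{d}\ (\mathfrak a_j)_{j\le k}.$$
*If $r\ge1$, there is also $c>0$ such that $\mathbb P(\widetilde\lambda_r>\lambda_++c)\to1$.*

For example, consider $M_1$ with $\Sigma=I$ and one factor with a unit loading vector, sample variance $\gamma_0$ and lag-one sample autocovariance $\gamma_1$. The threshold for an outlier is
$$w_+\gamma_0+\sqrt{w_+(1+w_+)}\,|\gamma_1|>c_p,$$
which is the condition of Li, Wang and Yao (2017). In general $r$ counts outliers, and it need not equal the rank of $F$.

### 2.4. A test without nuisance parameters and its power

The constants $\lambda_+$ and $\omega$ depend on $\Sigma$. They cancel in the gap ratios that Onatski (2009) introduced for spectral density matrices. For fixed $0\le r_0<r_1$, let
$$\mathcal R=\max_{r_0<j\le r_1}\frac{\mu_j-\mu_{j+1}}{\mu_{j+1}-\mu_{j+2}}.$$
Let $\mathcal R_\alpha$ be the upper $\alpha$ quantile of $\max_{j\le r_1-r_0}(\mathfrak a_j-\mathfrak a_{j+1})/(\mathfrak a_{j+1}-\mathfrak a_{j+2})$. The test is:
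$$\textit{reject } r=r_0\textit{ if }\ \mathcal R>\mathcal R_\alpha.\tag{2.8}$$
With $r_0=0$ this is a test of (2.1).

**Corollary 2.2.** *Under the conditions of Theorem 2.2, the rejection probability of (2.8) tends to $\alpha$ if $r=r_0$, and to $1$ if $r_0<r\le r_1$.*

By contrast, (2.7) changes the centered trace statistic of Li, Lam, Yao and Yao (2019) by a bounded amount. That statistic has a nondegenerate normal null limit, so its power against (2.7) stays away from one.

Assumption 3 matters in applications. A large enough spike in $\Sigma$ also produces an outlier, and (2.8) does not distinguish such a spike from a serially dependent factor. The results are asymptotic, and finite-sample accuracy is not studied here.

## 3. Proofs

### 3.1. Notation and three propositions

The letters $c,C$ denote positive constants that do not depend on $T$. Put
$$\eta=(\omega T)^{-2/3},\qquad \zeta_j=(\lambda_j-\lambda_+)/\eta.$$
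Let $X=(\xi_{it})/\sqrt T$, and let $S$ be the cyclic shift $Se_t=e_{t+1}$. With $Y=\operatorname{diag}(\Sigma^{1/2}XS^{-\ell})_{\ell\in\mathcal L}$ and $\mathcal A=A\otimes I_T$, we have $H=Y\mathcal AY^*$.

We work in $(\mathbb R^p)^{\mathcal L}\oplus(\mathbb R^T)^{\mathcal L}$. Its two summands are the *space part* and the *time part*, and $I_{\rm s}$ is the projection on the first. Let $a_\ell$ be $\Sigma^{1/2}$ followed by the embedding in the $\ell$th space block. Let $b_\ell$ be $S^\ell$ followed by the embedding in the $\ell$th time block. Put
$$W=\begin{pmatrix}0&Y\\Y^*&0\end{pmatrix}=\sum_\ell(a_\ell Xb_\ell^*+b_\ell X^*a_\ell^*),\qquad G_0(z)=\operatorname{diag}(z^{-1}I,\mathcal A).$$
With $R(z)=(z-H)^{-1}$ and $V=(I,\ Y\mathcal A)$, block inversion gives
$$G(z):=G_0(I-WG_0)^{-1}=\operatorname{diag}(0,\mathcal A)+V^*R(z)V.\tag{3.1}$$
The deterministic counterpart of $G$ is
$$\Pi(z)=\operatorname{diag}\big(Q(z),\,P(z)\otimes I_T\big),\qquad Q=\operatorname{diag}(Q_\ell).$$
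We write $\Delta=G-\Pi$, and $Z_{uw}=u^*Zw$ for any matrix $Z$ and vectors $u,w$.

**Proposition 3.1.** *If $\xi$ is Gaussian, then (2.6) holds.*

**Proposition 3.2.** *Let $\xi$ be Gaussian, let $z\ge\lambda_+$, and put $\Omega_z=\{\lambda_1\le z-\eta\}$. For each fixed $n$ and large $T$, uniformly in $z$ and in deterministic unit vectors $u,w$,*
$$\big\|1_{\Omega_z}\Delta_{uw}(z)\big\|_{L^n}\le C_nT^{-1/3},\qquad \big\|1_{\Omega_z}\|R(z)Vu\|^2\big\|_{L^n}\le C_nT^{1/3}.$$

For the third proposition, fix a deterministic $z\in[\lambda_+,\lambda_++1]$, which may depend on $T$. Let $\mathcal U$ be the family consisting of the vectors
$$a_{\ell i}=a_\ell e_i,\qquad b_{\ell t}=b_\ell e_t,\qquad \bar a_\ell=\frac1{\sqrt T}\sum_i(\Sigma Q_\ell)_{ii}\,a_{\ell i},\qquad \bar b_\ell=\frac{m_\ell}{\sqrt T}\sum_tb_{\ell t},$$
together with any bounded number of further deterministic vectors of bounded norm. Then $|\mathcal U|\le CT$, and for every vector $x$,
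$$\sum_{u\in\mathcal U}(u^*x)^2\le C\|x\|^2.\tag{3.2}$$
Let $\mathcal N$ be the set of pairs $(a_{\ell i},a_{ki})$ and $(b_{\ell t},b_{kt})$. Put $\varepsilon=1/200$, $\Upsilon=T^{1/3+\varepsilon}$ and $n_0=4000$. On $\{\lambda_1<z\}$ define
$$\Lambda_u=\frac{\|Gu\|^2}{\Upsilon},\qquad D=T^{-5/8}\sum_{(u,w)\in\mathcal N}\Delta_{uw}^2,\qquad \psi_k=\operatorname{Tr}\big[(\eta R)^k\big],$$
$$\Theta=\sum_{u,w\in\mathcal U}\Delta_{uw}^{n_0}+\sum_{u\in\mathcal U}\Lambda_u^{n_0}+D.$$

**Proposition 3.3.** *Assume (2.5). Let $k\ge2$ and $\Psi\in C_c^\infty((-1,1)\times\mathbb R^{k-1})$. Then*
$$\mathbb E\big[1_{\{\lambda_1<z\}}\Psi(\Theta,\psi_2,\dots,\psi_k)\big]$$
*differs by $o(1)$ from its value for Gaussian innovations.*

### 3.2. Proof of Theorem 2.1

*Sufficiency.* Consider first the Gaussian model. There $\|V\|\le C$ with probability tending to one, and (3.1) gives $\|Gu\|\le C+\|V\|\,\|RVu\|$ for $u\in\mathcal U$. By Proposition 3.2, on $\Omega_z$ the three terms of $\Theta$ are respectively
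$$O_P(T^{2-n_0/3}),\qquad O_P(T^{1-n_0\varepsilon}),\qquad O_P(T^{1/3-5/8}).$$
Thus $1_{\Omega_z}\Theta\to0$ in probability. Summing $\|RVu\|^2$ over a basis of the space part also gives $\mathbb E[1_{\Omega_z}\psi_2]\le C$.

Take $\chi\in C_c^\infty(-1,1)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1/2,1/2]$. Put
$$\mathsf w=1_{\{\lambda_1<z\}}\,\chi(\Theta/\delta_1)\,\chi(\psi_2/C_0).$$
Let $\varepsilon_1>0$. By Proposition 3.1 we can choose $L$ and $C_0$ such that $\liminf\mathbb E\,\mathsf w\ge1-\varepsilon_1$ for every fixed $\delta_1\in(0,1]$, whenever $z\ge\lambda_++L\eta$. By Proposition 3.3 the same holds for all innovations satisfying (2.5). In particular,
$$\liminf_{T\to\infty}\mathbb P(\lambda_1<z,\ \Theta\le\delta_1)\ge1-\varepsilon_1.\tag{3.3}$$

Now take $z=\lambda_++L\eta$. Where $\mathsf w\ne0$, the sequence $s_j=(L-\zeta_j)^{-1}$, completed by zeros, lies in
$$\mathcal K=\Big\{s_1\ge s_2\ge\dots\ge0:\ \sum_j s_j^2\le C_0\Big\}.$$
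This set is compact in the product topology. The power sums $\psi_k=\sum_js_j^k$ with $k\ge3$ are continuous on $\mathcal K$ and separate its points.

For $\varphi\in C_c(\mathbb R^k)$, the quantity $\varphi(\zeta_1,\dots,\zeta_k)$ is a continuous function on $\mathcal K$. By the Stone–Weierstrass theorem it is a uniform limit of polynomials in these power sums. Proposition 3.3 therefore shows that $\mathbb E[\mathsf w\varphi]$ is asymptotically the same in the two models. The values of $\mathbb E\varphi$ then differ by at most $2\varepsilon_1\|\varphi\|_\infty+o(1)$. Since $\varepsilon_1$ is arbitrary, (2.6) follows from Proposition 3.1.

*Necessity.* Suppose that (2.5) fails, but that $\mathbb P(\lambda_1\le C)\to1$ for some $C$. Fix a large $C_1$. Along a subsequence, $T^2\,\mathbb P(|X_{11}|>C_1)$ is bounded below. By Assumption 3, at least $cp$ indices $i$ satisfy $\Sigma_{ii}\ge c$.

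Choose such an $i$ and a time $t$ uniformly at random. Form $X'$ by replacing $X_{it}$ with an independent copy conditioned to exceed $C_1$ in modulus. The density of the law of $X'$ with respect to that of $X$ is $\mathsf N/\mathbb E\mathsf N$, where $\mathsf N$ counts the entries exceeding $C_1$ in modulus in the eligible rows. Its second moment is at most $1+1/\mathbb E\mathsf N$, which is bounded. Hence $\lambda_1\le C$ with probability tending to one for $X'$ as well.

If $|\mathcal L|\ge2$, choose $\ell<k$ with $A_{\ell k}>0$ and put $\tau=k-\ell$. The diagonal blocks of $H$ are positive semidefinite, so $\lambda_1\ge A_{\ell k}\|\widehat\Sigma_\tau\|$. With $u=\Sigma^{1/2}e_i$,
$$\widehat\Sigma_\tau'-\widehat\Sigma_\tau=(X'_{it}-X_{it})\,T^{-1/2}\,(ux_{t-\tau}^*+x_{t+\tau}u^*).$$
The quantities $X_{it}$, $T^{-1/2}u^*x_{t-\tau}$ and $T^{-1}(\|x_{t+\tau}\|^2-\operatorname{Tr}\Sigma)$ tend to zero in probability. For the last one, apply the weak law of large numbers to the diagonal terms and a variance bound to the others. Applying the displayed matrix to $u$ shows that its norm is at least $cC_1$. This is a contradiction for large $C_1$.

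If $|\mathcal L|=1$, then $\lambda_1$ is a positive multiple of $\|\Sigma^{1/2}X\|^2$. The contradiction then comes from $\|\Sigma^{1/2}(X'-X)\|\ge cC_1$. ∎

### 3.3. Proof of Corollary 2.1

The first statement follows from $\mu_j=\lambda_j^2$.

For $\Sigma=I$, the smallest solution of (2.3) is symmetric in the lags $1,\dots,q$, and
$$m_0=\frac{qg_1}{1-qg_0g_1},\qquad m_1=\frac{g_0}{1-qg_0g_1}.$$
With $w=g_0m_0$, the system becomes
$$zg_0=c_p+w,\qquad qzg_1=qc_p+w,\qquad z^2=h(w):=\frac{(1+w)(c_p+w)(qc_p+w)}w.$$
Every $w>0$ gives an admissible solution. The function $h$ is strictly convex with minimum at $w_+$, so $\lambda_+^2=\mu_+$.

By (A.2) below, $\omega$ is the coefficient of $-\sqrt{z-\lambda_+}$ in $T^{-1}\operatorname{Tr}Q=\{(q+1)c_p+2w\}/z$. Hence $\omega=4\{\lambda_+h''(w_+)\}^{-1/2}$. Substituting $h''(w)=2+2qc_p^2/w^3$ gives the stated scale. ∎

### 3.4. Proofs of Theorem 2.2, Corollary 2.2 and Remark 2.1

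Here $H$, $G$ and $\lambda_j$ refer to the noise alone. Let $u,w$ be deterministic vectors of bounded norm, and include them in $\mathcal U$. We claim that, for fixed $c\in(0,1]$ and $s\in\mathbb R$,
$$G_{uw}(\lambda_++c)-\Pi_{uw}(\lambda_++c)\to0,\qquad G_{uw}(\lambda_++s\eta)-\Pi_{uw}(\lambda_+)\to0\tag{3.4}$$
in probability.

The first limit follows from (3.3). For the second, put $x=\lambda_++s\eta$ and $z=\lambda_++L\eta$. Theorem 2.1 gives $\eta\|R(x)\|=O_P(1)$, so $\|(z-H)R(x)\|=O_P(1)$. Moreover,
$$G(x)-G(z)=(z-x)\,V^*R(z)\,[(z-H)R(x)]\,R(z)V,$$
and $R(z)Vu$ is the space part of $G(z)u$. On the event in (3.3) we therefore have $G_{uw}(x)-G_{uw}(z)=O_P(\eta\Upsilon)=o_P(1)$. Since $\|\Pi(z)-\Pi(\lambda_+)\|\to0$, the second limit follows.

Let $n_-$ denote the number of negative eigenvalues. Suppose $\widetilde H=H+Z\mathsf CZ^*$ with $\mathsf C$ symmetric and invertible. The two Schur complements of $\begin{pmatrix}x-H&Z\\Z^*&\mathsf C^{-1}\end{pmatrix}$ give
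$$\#\{j:\widetilde\lambda_j>x\}-\#\{j:\lambda_j>x\}=n_-\big(\mathsf C^{-1}-Z^*R(x)Z\big)-n_-(\mathsf C^{-1}).\tag{3.5}$$

*Theorem 2.2.* Write $\operatorname{diag}(FS^{-\ell})_\ell=O_1O_2^*$, where $O_1$ has $d$ orthonormal columns, $d\le C$ and $\|O_2\|\le C$. Put $O=\operatorname{diag}(O_1,O_2)$. Then (3.5) applies with
$$Z=VO,\qquad \mathsf C=\begin{pmatrix}O_2^*\mathcal AO_2&I\\I&0\end{pmatrix},\qquad n_-(\mathsf C^{-1})=d,$$
and
$$\mathsf C^{-1}-Z^*R(x)Z=\begin{pmatrix}0&I\\I&0\end{pmatrix}-O^*G(x)O.$$

Use (3.4) to replace $G$ by $\Pi$. Put $\mathsf Q=O_1^*QO_1$ and $\mathsf P=O_2^*(P\otimes I)O_2$, and note that $cI\le\mathsf Q\le CI$. The resulting matrix is congruent to
$$\operatorname{diag}\big(-I,\ I-\mathsf Q^{1/2}\mathsf P\mathsf Q^{1/2}\big)$$
through a bounded matrix with bounded inverse.

The nonzero eigenvalues of $\mathsf Q^{1/2}\mathsf P\mathsf Q^{1/2}$ are those of $\Xi$, and $\|\Xi(\lambda_++c)-\Xi(\lambda_+)\|\le C\sqrt c$ by Lemma A.1. Thus (3.5) equals $r$ with probability tending to one. This holds at $x=\lambda_++s\eta$ for each fixed $s$, and at $x=\lambda_++c$ for small $c$. Together with Theorem 2.1, this proves Theorem 2.2.

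*Corollary 2.2.* If $r=r_0$, apply the continuous mapping theorem, noting that $(\mathfrak a_1,\dots,\mathfrak a_k)$ has a density. If $r_0<r\le r_1$, the ratio with $j=r$ has numerator bounded below and denominator $O_P(T^{-2/3})$.

*Remark 2.1.* Both modifications replace $\mathcal A$ by $A\otimes(I-O_3O_3^*)$, where $O_3$ has at most $q+1$ orthonormal columns. Write $A=BEB^*$, with $B$ of full column rank and $E$ diagonal with entries $\pm1$. Apply (3.5) with $Z=Y(B\otimes O_3)$ and $\mathsf C=-E\otimes I$.

The columns of $B$ lie in the range of $A$. So the columns of $Z$ have the form $Vu$ with $u$ deterministic and bounded. At $x=\lambda_++s\eta$, (3.4) gives
$$\mathsf C^{-1}-Z^*R(x)Z=-\big\{(I-B^*\operatorname{diag}(g)BE)^{-1}E\big\}\otimes I+o_P(1).$$
The matrix in braces has a bounded inverse. It remains defined and invertible as $g$ is scaled down to $0$, so it has the inertia of $E$. Hence (3.5) vanishes with probability tending to one. ∎

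## Appendix A. Technical lemmas

### A.1. The deterministic system near the edge

A *state* is a triple $\alpha=(\mathrm s,\ell,\ell')$ or $\alpha=(\mathrm t,\ell,\ell')$ with $\ell,\ell'\in\mathcal L$. Its *offset* is $\ell'-\ell$. Put $U_\alpha=a_\ell a_{\ell'}^*$ for a space state and $U_\alpha=b_\ell b_{\ell'}^*$ for a time state. Let $J$ be the permutation of states that exchanges $\mathrm s$ and $\mathrm t$.

We identify $m_\ell$ with the coordinate $(\mathrm s,\ell,\ell)$ and $g_\ell$ with $(\mathrm t,\ell,\ell)$. We extend $y$ and $\phi$ by zero to the other states. With $U(y)=\sum_\alpha y_\alpha U_\alpha$,
$$\Pi=\sum_{k\ge0}G_0\,(U(y)G_0)^k.$$
At $z=\lambda_+$, the normalization (2.4) reads
$$\operatorname{Tr}\big[U(\phi)\Pi I_{\rm s}\Pi\big]=\operatorname{Tr}\big[(U(\phi)\Pi)^3\big]=\omega T.\tag{A.1}$$

Define
$$K_{\alpha\alpha'}(z,z')=\frac1T\operatorname{Tr}\big[U_\alpha^*\Pi(z)U_{\alpha'}\Pi(z')\big],\qquad \Gamma=J+JKJ+JKJKJ+\cdots.$$
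For $T>2q$, the nonzero entries of $K$ are of two kinds.

- The diagonal entry at $(\mathrm s,\ell,\ell')$ is $d_{\ell\ell'}=T^{-1}\operatorname{Tr}[\Sigma Q_\ell(z)\Sigma Q_{\ell'}(z')]$.
- The entry between $(\mathrm t,\ell,\ell')$ and $(\mathrm t,k,k')$ is $P_{\ell k}(z)P_{\ell'k'}(z')$ if $\ell'-\ell=k'-k$.

The restriction in the second case comes from $\operatorname{Tr}S^h=0$ for $0<|h|<T$. Thus $K$ preserves the offset.

Part (i) of the next lemma is a uniform version of the square-root law for positive systems (Drmota, 1997). Part (ii) shows that only offset zero is critical.

**Lemma A.1.** *(i) The numbers $\lambda_+$ and $\omega$, and the entries of $y(\lambda_+)$, $P(\lambda_+)$, $\phi^g$ and $\phi^m$, lie in $[c,C]$. For $0\le\kappa\le1$,*
$$y(\lambda_++\kappa)=y(\lambda_+)-\sqrt\kappa\,\phi+O(\kappa),\qquad \operatorname{Tr}Q(\lambda_++\kappa)=\operatorname{Tr}Q(\lambda_+)-\omega T\sqrt\kappa+O(T\kappa).\tag{A.2}$$
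*(ii) Uniformly in $\kappa,\kappa'>0$,*
$$\Gamma(\lambda_++\kappa,\lambda_++\kappa')=\frac{\phi\phi^*}{\omega(\sqrt\kappa+\sqrt{\kappa'})}+O(1).\tag{A.3}$$

*Proof.* (i) For large $z$, the vector with $g_\ell=1/(2\|A\|)$ and $m_\ell=2\|A\|$ satisfies $\Phi(z,y)\le y$. Hence $\lambda_+\le C$.

For $z>\lambda_+$, the Jacobian of $\Phi$ in $y$ is the offset-zero block of $JK(z,z)$:
$$\mathsf L=\begin{pmatrix}0&\operatorname{diag}(d_{\ell\ell})\\(P_{\ell k}^2)&0\end{pmatrix}.$$
It is irreducible, because $P$ has positive entries. Differentiation gives $(I-\mathsf L)(-y')=-\partial_z\Phi$. Both $-y'$ and $-\partial_z\Phi$ are nonnegative, and the latter is nonzero. Pairing with the left Perron vector shows that the spectral radius of $\mathsf L$ is less than $1$. Its square is the norm of
$$\mathcal T_0=\big(\sqrt{d_{\ell\ell}d_{kk}}\,P_{\ell k}^2\big)_{\ell,k}.$$
In particular $d_{\ell\ell}m_\ell^2<1$, which is the inequality $m_\ell/z<\varrho$ used in Section 2.1.

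For $\lambda_+<z\le\lambda_++1$ we have $d_{\ell\ell}\ge\operatorname{Tr}\Sigma^2/(Tz^2)\ge c$. Since $\|\mathcal T_0\|<1$, the entries of $P$ are bounded. The entrywise inequality $P\ge A\operatorname{diag}(g)A$ then bounds $g$. From $g_\ell\ge\operatorname{Tr}\Sigma/(Tz)$ we get $z\ge c$ and $g_\ell\ge c$. Irreducibility of $A$ gives $P_{\ell k}\ge c$, and Assumption 3 bounds $\|Q_\ell\|$.

Thus $y_+=y(\lambda_+)$ is an admissible solution. Moreover $\Phi$ is analytic, with bounded derivatives, in a neighborhood of $(\lambda_+,y_+)$ of fixed size.

At this point the spectral radius of $\mathsf L$ equals $1$. Otherwise the implicit function theorem would give admissible solutions for some $z<\lambda_+$. The right and left Perron vectors are $\phi$ and $J\phi$. The matrices $\mathsf L$ range over a compact set of irreducible matrices. Hence the eigenvalue $1$ is simple and uniformly isolated, and the entries of $\phi$ are comparable. The two expressions in (2.4) are homogeneous in $\phi$ of degrees one and three. This gives the bounds on $\phi$ and $\omega$.

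Put $x=y_+-y(\lambda_++\kappa)\ge0$ and $\theta=\phi^*Jx/\phi^*J\phi$. Taylor's formula gives
$$(I-\mathsf L)x=-\kappa\,\partial_z\Phi-\tfrac12\Phi''(x,x)+O(|x|^3+\kappa|x|+\kappa^2).$$
Hence $x=\theta\phi+O(\kappa+|x|^2)$. Pairing with $J\phi$ and using (2.4),
$$\omega(\kappa-\theta^2)=O(|x|^3+\kappa|x|+\kappa^2).$$
As long as $|x|$ is below a small constant, these relations force $|x|\le C\sqrt\kappa$. By continuity from $\kappa=0$, this bound holds for all small $\kappa$. Then $\theta=\sqrt\kappa+O(\kappa)$, which gives the first part of (A.2). It follows that
$$\Pi(\lambda_++\kappa)=\Pi-\sqrt\kappa\,\Pi U(\phi)\Pi+O(\kappa),\qquad \Pi=\Pi(\lambda_+).\tag{A.4}$$
The second part of (A.2) follows from (A.1).

(ii) The entries of $K$ decrease in $z$ and $z'$, so it suffices to treat small $\kappa,\kappa'$. At offset zero, (A.1) and (A.4) give
$$\phi^*K\phi=\phi^*J\phi-\omega(\sqrt\kappa+\sqrt{\kappa'})+O(\kappa+\kappa').$$
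By first-order perturbation theory, the Perron eigenvalue of $JK$ is
$$1-\frac{\omega(\sqrt\kappa+\sqrt{\kappa'})}{\phi^*J\phi}+O(\kappa+\kappa').$$
Its spectral projection is $\phi\phi^*J/\phi^*J\phi+O(\sqrt\kappa+\sqrt{\kappa'})$. Since $\Gamma=(I-JK)^{-1}J$, this proves (A.3) at offset zero.

At an offset $h\ne0$, take $z=z'=\lambda_+$. The squared spectral radius of $JK$ is the norm of
$$\mathcal T_h=\big(\sqrt{d_{\ell,\ell+h}\,d_{k,k+h}}\ P_{\ell k}P_{\ell+h,k+h}\big)_{\ell,k\in\mathcal L\cap(\mathcal L-h)}.$$
The Cauchy–Schwarz inequality gives $d_{\ell\ell'}^2\le d_{\ell\ell}d_{\ell'\ell'}$. Therefore
$$\mathcal T_h(\ell,k)\le\tfrac12\big\{\mathcal T_0(\ell,k)+\mathcal T_0(\ell+h,k+h)\big\}.$$
Because $\mathcal L$ is finite, both terms on the right are *proper* principal submatrices of $\mathcal T_0$. The matrix $\mathcal T_0$ has norm $1$ and entries at least $c$, so their norms are at most $1-c'$ for some $c'>0$. Hence $\Gamma=O(1)$ at offset $h$. ∎

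### A.2. The Gaussian expansion

In the rest of this appendix $\xi$ is Gaussian. Fix $n\ge1$ and matrices $B_1,\dots,B_n$ of one of two types. In the *trace case*, every $B_j$ equals $I_{\rm s}$. In the *vector case*, every $B_j$ equals $uu^*$ for a unit vector $u$. We expand $G=\sum_kG_0(WG_0)^k$ as a formal power series in $1/z$.

Represent $\operatorname{Tr}[B_jG_0(WG_0)^k]$ by a polygon with $k$ ordered sides, one for each factor $W$. Its corners carry $G_0(z_j)$. The exception is the *marked* corner between the last and first sides, which carries $G_0B_jG_0$.

The covariance of the entries of $W$ is
$$\mathbb E\,W_{xy}W_{x'y'}=\frac1T\sum_\alpha\big\{(U_\alpha)_{xx'}(U_{J\alpha})_{yy'}+(U_\alpha)_{xy'}(U_{J\alpha})_{yx'}\big\}.$$
Wick's formula therefore gives a sum over *gluings*. A gluing pairs the sides and, for each pair, chooses one of the two ways of identifying them. It is a ribbon graph, possibly disconnected or nonorientable, whose faces are the polygons.

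Each edge contributes $1/T$ and carries states $\alpha$ and $J\alpha$ at its two ends. Each vertex contributes the trace of the product, in cyclic order, of its corner matrices and the matrices $U_\alpha$ of its edge ends. A matrix traversed backwards is transposed. Finally, the states are summed over.

A vertex is *marked* if it contains a marked corner. A *scheme* is a gluing in which every polygon has at least one side and every unmarked vertex has degree at least three.

For a scheme $\mathfrak s$, define $F_{\mathfrak s}(z_1,\dots,z_n)$ by the same rules with two changes. First, $G_0$ is replaced by $\Pi$. Second, an edge between faces $j$ and $j'$ carries arbitrary end states $\alpha,\alpha'$, with weight $T^{-1}\Gamma_{\alpha\alpha'}(z_j,z_{j'})$.

**Lemma A.2.** *As formal power series,*
$$\mathbb E\prod_{j=1}^n\operatorname{Tr}\big[B_j(G(z_j)-\Pi(z_j))\big]=\sum_{\mathfrak s}F_{\mathfrak s}(z_1,\dots,z_n).$$
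*In the trace case, every $F_{\mathfrak s}$ has nonnegative coefficients.*

*Proof.* Delete unmarked leaves from a gluing until none remain. The gluing is recovered uniquely by attaching a sequence of planted plane trees at each remaining factor $G_0$.

A leaf whose corner carries a matrix $Z$ inserts $T^{-1}\sum_\alpha\operatorname{Tr}(U_{J\alpha}^*Z)\,U_\alpha$ at its neighbor. Suppose $Z=\sum_kG_0(U(y)G_0)^k$ for some $y$ of offset zero. Then the terms of nonzero offset vanish, and the insertion equals $U(\Phi(z,y))$. By induction on the height, the trees reproduce the iteration defining $y(z)$. Their sum therefore replaces $G_0$ by $\Pi$.

A polygon that disappears completely contributes $\operatorname{Tr}[B_j\Pi(z_j)]$. By inclusion–exclusion, the centering removes exactly the gluings containing such a polygon.

Next erase all unmarked vertices of degree two. Every component has a marked vertex, so the result is a scheme. Conversely, each edge of a scheme may be subdivided arbitrarily. A vertex of degree two between faces $j$ and $j'$ contributes an entry of $TK(z_j,z_{j'})$. The subdivisions of an edge therefore sum to $T^{-1}\Gamma$.

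In the trace case, each vertex weight is the trace of a product of matrices $\Sigma$ and $Q_\ell$, or a product of entries of $P$ times some $\operatorname{Tr}S^h$, or zero. All of these have nonnegative coefficients, as does $\Gamma$. ∎

Now make the substitution $z^{-k-1}\mapsto e^{-\lambda_+t}\,t^k/k!$ in each variable. It turns $G-\operatorname{diag}(0,\mathcal A)$ into
$$\mathcal G(t)=V^*e^{t(H-\lambda_+)}V.$$
Let $\pi(t)$ be the image of $\Pi-\operatorname{diag}(0,\mathcal A)$, and let $f_{\mathfrak s}(t_1,\dots,t_n)$ be the image of $F_{\mathfrak s}$. The Laplace transform of $f_{\mathfrak s}$ at $(\kappa_j)$ is the value of $F_{\mathfrak s}$ at $z_j=\lambda_++\kappa_j$.

For a scheme, let $N$ be the number of edges and $v$ the number of unmarked vertices. Let $v'$ be the number of marked vertices in the trace case, and put $v'=0$ in the vector case. Counting corners gives
$$2N-3v\ge n.\tag{A.5}$$

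**Lemma A.3.** *Fix $L>0$. There is a constant $C$, depending on $n$ and $L$, such that*
$$\sum_{\mathfrak s\text{ with }N\text{ edges}}T^{-v'}\int_{[0,L/\eta]^n}|f_{\mathfrak s}|\ \le\ \begin{cases}C^NN^{-N/6}\,T^{-n/3},&N\le T,\\[2pt](CT^{-1/3})^N,&N>T.\end{cases}\tag{A.6}$$
*For large $T$, almost everywhere on $[0,L/\eta]^n$,*
$$\mathbb E\prod_{j=1}^n\operatorname{Tr}\big[B_j(\mathcal G(t_j)-\pi(t_j))\big]=\sum_{\mathfrak s}f_{\mathfrak s}(t_1,\dots,t_n).\tag{A.7}$$

*Proof.* The norms of the coefficients of $\Pi$ are dominated by the coefficients of
$$\overline\Pi(z)=\sum_\ell(z-\sigma_1m_\ell(z))^{-1}+\sum_{\ell,k}P_{\ell k}(z).$$
For $z\ge\lambda_+$ we have $\overline\Pi(z)\le C$. The first sum, which dominates the space part, is at most $C/z$.

Let $|F_{\mathfrak s}|$ be the series whose coefficients are the absolute values of those of $F_{\mathfrak s}$. Bound each vertex trace by $CT$ times the product of the norms of its factors. In the vector case the factor $CT$ is not needed at marked vertices, since $B_j$ has rank one. With all $z_j=\lambda_++\kappa$, we obtain
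$$|F_{\mathfrak s}|\le T^{v+v'-N}\big(C\min\{\kappa^{-1/2},\kappa^{-1}\}\big)^N.\tag{A.8}$$

For $\kappa\le1$ this follows from (A.3). For $\kappa>1$, every edge supplies a factor $C/\kappa$. If it has an end in a space state, this factor comes from the $\Pi$ following that end. If both ends are time states, it comes from $\Gamma_{\alpha\alpha'}=K_{J\alpha,J\alpha}\Gamma_{J\alpha,\alpha'}$.

There are at most $C^NN^{N-v}$ schemes with given $N$ and $v$. To see this, choose a spanning tree in each component. Together these trees have at least $v$ edges, since each component has a marked vertex. Cut each of the remaining edges, at most $N-v$ in number, into two halves. There are at most $C^N$ choices for the resulting plane forest with half-edges. There are at most $(4N)^{N-v}$ ways to rejoin the halves, with or without twists, and at most $(4N)^n$ choices of directed marked corners.

The integral in (A.6) is at most $e^{nL\kappa/\eta}|F_{\mathfrak s}|$. Choose $\kappa=N\eta$. For $N\le T$, the total for given $v$ is at most
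$$C^NN^{N/2-v}\,T^{v-2N/3}=C^NN^{-N/6}\,(N/T)^{(2N-3v)/3}.$$
For $N>T$, it is at most $C^N(N/T)^{N}(N\eta)^{-N}$. Using (A.5) and summing over $v\le N$ proves (A.6).

The same bounds hold with absolute values on all coefficients, which justifies rearranging the series. The expectation in (A.7) may be taken term by term, because $\mathbb E\exp(CT^{2/3}\|X\|^2)<\infty$ for large $T$. ∎

## Appendix B. Proofs of Propositions 3.1 and 3.2

### B.1. Proof of Proposition 3.1

Call a limit *universal* if it does not depend on $\mathcal L$, $A$, $\Sigma$ or $\lim c_p$. We show that the moments of
$$Z(t)=\sum_je^{t\zeta_j}=\operatorname{Tr}\big[I_{\rm s}\mathcal G(t/\eta)\big]$$
have universal limits. We then identify the limiting point process from the Wishart case.

Work in the trace case and fix a scheme. The positive measure $f_{\mathfrak s}(t/\eta)\,dt$ on $[0,\infty)^n$ has Laplace transform
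$$\eta^nF_{\mathfrak s}(\lambda_++\eta\kappa_1,\dots,\lambda_++\eta\kappa_n).$$
By (A.8), this is $O(T^{v'-2n/3-(2N-3v)/3})$. By (A.5), it tends to zero unless $v'=2N-3v=n$. In that case there are $n$ marked leaves, and all other vertices have degree three.

For such a scheme insert (A.3). To leading order every edge end carries $U(\phi)$, so every vertex contributes $\omega T$ by (A.1). An edge between faces $j$ and $j'$ contributes $(\omega T)^{-2/3}(\sqrt{\kappa_j}+\sqrt{\kappa_{j'}})^{-1}$. Including the prefactor $\eta^n$, the total power of $\omega T$ is
$$v+n-\frac{2N}3-\frac{2n}3=0.$$
The Laplace transform therefore converges to
$$\prod_{\text{edges}}\big(\sqrt{\kappa_j}+\sqrt{\kappa_{j'}}\big)^{-1}.$$

By the continuity theorem, each of these measures has a universal vague limit. The bound (A.6) allows summation over schemes. Put $\overline Z(t)=\operatorname{Tr}[I_{\rm s}\pi(t/\eta)]\ge0$. By (A.7), the measure $\mathbb E\prod_j(Z(t_j)-\overline Z(t_j))\,dt$ has a universal vague limit.

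By (A.2), the Laplace transform of $(1-e^{-t})\overline Z(t)\,dt$ tends to $\sqrt{\kappa+1}-\sqrt\kappa$. Hence $\mathbb E\prod_jZ(t_j)\,dt$ has a universal vague limit on $(0,\infty)^n$. These densities are nonnegative and convex, with bounded local integrals. They are therefore locally bounded and equicontinuous, so they converge pointwise.

The function $\mathbb E\prod_jZ(t_j)$ is the two-sided Laplace transform of the $n$th moment measure $\rho_n$ of the points $(\zeta_j)$. By the continuity theorem again, the finite measures $e^{x_1+\dots+x_n}\rho_n(dx)$ have universal weak limits. Let $\varphi\ge0$ be bounded, continuous and zero near $-\infty$. It follows that all moments of $\sum_j\varphi(\zeta_j)$ have universal finite limits.

The choice $\mathcal L=\{0\}$, $A=1$, $\Sigma=I$, $p=T$ gives the real Wishart matrix, with $\lambda_+=4$ and $\omega=1/4$. For this matrix, (2.6) is the theorem of Johnstone (2001) and Soshnikov (2002). By uniform integrability, the universal limits are the moments of $\sum_j\varphi(\mathfrak a_j)$.

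These moments determine the law. Indeed, Forrester and Rains (2001) show that the even-numbered points in the union of independent GOE spectra of sizes $k$ and $k+1$ form a spectrum of size $k$ from the Gaussian unitary ensemble (GUE). So the number of GOE points above a level is at most one plus twice the corresponding GUE number. The latter is a sum of independent Bernoulli variables, with bounded mean at the edge scale. Thus $\sum_j\varphi(\mathfrak a_j)$ has exponential moments.

We conclude that $\sum_j\varphi(\zeta_j)$ converges in law to $\sum_j\varphi(\mathfrak a_j)$ for every such $\varphi$. This gives joint convergence of the numbers of points above finitely many levels, which is (2.6). ∎

### B.2. Proof of Proposition 3.2

By polarization we may take $w=u$, and we may take $n$ even. On $\Omega_z$,
$$\Delta_{uu}(z)=\int_0^\infty e^{-(z-\lambda_+)t}\,\big\{\mathcal G_{uu}(t)-\pi_{uu}(t)\big\}\,dt.$$
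By Lemma A.3 in the vector case, the integrals over $[0,1/\eta]$ and over $[1/\eta,2/\eta]$ are $O(T^{-1/3})$ in $L^n$.

Since $1-e^{-\eta t}\ge1/2$ for $t\ge1/\eta$, (A.2) gives
$$\int_{1/\eta}^\infty\|\pi(t)\|\,dt\le2\big\{\overline\Pi(\lambda_+)-\overline\Pi(\lambda_++\eta)\big\}\le CT^{-1/3}.$$

On $\Omega_z$, the nonnegative function
$$e^{-(z-\lambda_+)t}\,\mathcal G_{uu}(t)=(Vu)^*e^{-t(z-H)}Vu$$
decreases by a factor of at least $e$ over every interval of length $1/\eta$. Its integral over $[1/\eta,\infty)$ is thus at most twice its integral over $[1/\eta,2/\eta]$. The latter is $O(T^{-1/3})$ in $L^n$ by the two preceding bounds. This proves the first estimate.

On $\Omega_z$ we also have
$$R(z)^2\le2R(z)R(z+\eta)=\frac2\eta\big\{R(z)-R(z+\eta)\big\}.$$
Hence $\|R(z)Vu\|^2\le2\eta^{-1}\{G_{uu}(z)-G_{uu}(z+\eta)\}$. Apply the first estimate at $z$ and at $z+\eta$, and use
$$\|\Pi(z)-\Pi(z+\eta)\|\le\overline\Pi(\lambda_+)-\overline\Pi(\lambda_++\eta)\le CT^{-1/3}.$$
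This proves the second estimate. ∎

## Appendix C. Proof of Proposition 3.3

Regard
$$f(X)=1_{\{\lambda_1<z\}}\Psi(\Theta,\psi_2,\dots,\psi_k)$$
as a function on $\mathbb R^{p\times T}$. Since $\psi_2\to\infty$ as $\lambda_1\uparrow z$, this function is smooth. It is supported in
$$\mathcal O=\{\lambda_1<z,\ \Theta\le1,\ \psi_2\le C\}.$$

Write $\partial=\partial/\partial X_{it}$. Call a function $h$ *$\gamma$-tame* if, everywhere on $\mathcal O$ and for $1\le r\le5$,
$$|\partial^rh|\le C,\qquad \sum_{i,t}|\partial^rh|^2\le CT^\gamma,\qquad \Big|\sum_{i,t}\partial^3h\Big|\le CT^\gamma.\tag{C.1}$$
Steps 1–3 show that $f$ is $1.49$-tame. They are deterministic. Step 4 compares the expectations.

**Step 1. Pointwise bounds.** On $\mathcal O$ we have $|G_{uw}|\le C$ and $\|Gu\|^2\le\Upsilon$ for $u,w\in\mathcal U$, and $\|\eta R\|\le C$. Also
$$\partial G=GW_{it}G,\qquad W_{it}=\sum_\ell(a_{\ell i}b_{\ell t}^*+b_{\ell t}a_{\ell i}^*).$$
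Let $\mathcal V_{it}=\{a_{\ell i},b_{\ell t}:\ell\in\mathcal L\}$, and put
$$\beta_u=\beta_u(i,t)=\max_{w\in\mathcal V_{it}}|G_{uw}|,\qquad [Z]_{it}=\max_{u,w\in\mathcal V_{it}}|Z_{uw}|.$$
By (3.2),
$$\sum_{i,t}\beta_u^2\le CT\Upsilon,\qquad \sum_{u\in\mathcal U}\beta_u^2\le C\Upsilon,\qquad \sum_{u\in\mathcal U}\beta_u^{n_0}\le C.\tag{C.2}$$
For the last bound, write $G=\Pi+\Delta$. Apply (3.2) to $\Pi w$, and use $\Theta\le1$ for $\Delta$.

For $1\le r\le5$ we have
$$|\partial^r\Delta_{uw}|\le C\beta_u\beta_w,\qquad |\partial^r\Lambda_u|\le C\beta_u,\qquad |\partial^rD|\le CT^{-5/8}\Upsilon,\qquad |\partial^r\psi_k|\le C\eta\Upsilon.\tag{C.3}$$
The first bound follows from $\partial^rG=r!\,G(W_{it}G)^r$. The third follows from the first and (C.2).

For the second bound, $\partial^r(u^*G^2u)$ is a sum of terms $u^*Z_0W_{it}Z_1\cdots W_{it}Z_ru$. Exactly one $Z_j$ equals $G^2$, and the others equal $G$. The entries of $G^2$ between vectors of $\mathcal U$ are at most $\Upsilon$, and at least one end factor gives $\beta_u$.

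For the fourth bound, $\partial^r\psi_k$ is a sum of terms
$$\operatorname{Tr}\big[Z_1W_{it}\cdots Z_rW_{it}\big],\qquad Z_j=G(\eta I_{\rm s}G)^{k_j},\qquad \sum_jk_j=k.\tag{C.4}$$
If $k_j\ge1$, then $|(Z_j)_{uw}|\le\eta\|Gu\|\,\|\eta R\|^{k_j-1}\|Gw\|\le C\eta\Upsilon$.

By (C.2) and (C.3), the functions $\Delta_{uw}$, $\Lambda_u$, $D$ and $\psi_k$ satisfy the first two bounds in (C.1) with $\gamma=17/12+2\varepsilon$.

**Step 2. Sums of third derivatives.** Suppose that a matrix $Z$, not depending on $(i,t)$, satisfies
$$\max_{u,w\in\mathcal U}|Z_{uw}|\le C,\qquad \sum_{i,t}[Z]_{it}^2\le CT^{4/3+2\varepsilon}.\tag{C.5}$$
We claim that
$$\Big|\sum_{i,t}\operatorname{Tr}\big[ZW_{it}GW_{it}GW_{it}\big]\Big|\le CT^{71/48+\varepsilon}.\tag{C.6}$$

The matrix $\Pi$ has no space–time block. Moreover $b_{\ell t}^*\Pi b_{kt}=m_\ell\delta_{\ell k}$ and $a_{\ell i}^*\Pi a_{ki}=(\Sigma Q_\ell)_{ii}\delta_{\ell k}$. Hence
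$$\sum_{i,t}W_{it}\Pi W_{it}\Pi W_{it}=T\sum_\ell(\bar a_\ell\bar b_\ell^*+\bar b_\ell\bar a_\ell^*).$$
With $G$ replaced by $\Pi$, the sum in (C.6) is therefore $O(T)$.

The error of this replacement is at most $C\sum_{i,t}[Z]_{it}[\Delta]_{it}$. Use $D\le1$ for the pairs in $\mathcal N$, and (3.2) for the mixed pairs. This gives
$$\sum_{i,t}[\Delta]_{it}^2\le C(T^{13/8}+T\Upsilon)\le CT^{13/8}.$$
The Cauchy–Schwarz inequality now proves (C.6). We apply it to the four kinds of function.

*(a) $\Delta_{uw}$.* Take $Z=Gwu^*G$. It satisfies (C.5) by (C.2).

*(b) $\Lambda_u$.* Terms with $G^2$ in an inner position are bounded by $C\beta_u^2$, so their sum is $O(T\Upsilon)$. For the others take $Z=G^2uu^*G/\Upsilon$ or its transpose. Then $[Z]_{it}\le\beta_u$, and (C.5) holds.

*(c) $\psi_k$.* Terms of (C.4) with at least two positive $k_j$ sum to $O(T^2\eta^2\Upsilon^2)=O(T^{4/3+2\varepsilon})$. For the others take $Z=G(\eta I_{\rm s}G)^k$. Its entries are $O(\eta\Upsilon)$, so (C.5) holds.

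*(d) $D$.* We have
$$\partial^3D=T^{-5/8}\sum_{(u,w)\in\mathcal N}\big(2\Delta_{uw}\,\partial^3\Delta_{uw}+6\,\partial\Delta_{uw}\,\partial^2\Delta_{uw}\big).$$
For the first part take $Z=T^{-5/8}\sum_{\mathcal N}\Delta_{uw}Gwu^*G$. By (3.2), its entries are $O(T^{-5/8}\Upsilon)$. Since $\sum_{\mathcal N}|\Delta_{uw}|\le CT^{13/16}$, (C.2) gives $\sum_{i,t}[Z]_{it}\le CT^{19/16}\Upsilon$. Thus $\sum_{i,t}[Z]_{it}^2\le CT^{9/16}\Upsilon^2$, and (C.5) holds.

For the second part, each term of $\partial\Delta_{uw}$ is the product of a factor depending on $i$ and a factor depending on $t$. Hence $\sum_{i,t}|\partial\Delta_{uw}|^2\le C\Upsilon^2$ by (3.2). By the Cauchy–Schwarz inequality, the second part sums to
$$O\big(T^{3/8}\,\Upsilon\,(T\Upsilon)^{1/2}\big)=O\big(T^{11/8+3\varepsilon/2}\big).$$

All these exponents are below $1.485$. The functions $\Delta_{uw}$, $\Lambda_u$, $D$ and $\psi_k$ are therefore $1.485$-tame, uniformly in $u,w$.

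**Step 3. The function $f$.** Let $h$ range over the $O(T^2)$ functions $\Delta_{uw}$ and $\Lambda_u$. By the chain rule and the Cauchy–Schwarz inequality,
$$\Big(\sum_{i,t}|\partial^r(h^{n_0})|^2\Big)^{1/2}\le C|h|^{n_0-5}\,T^{1.485/2},\qquad \Big|\sum_{i,t}\partial^3(h^{n_0})\Big|\le C|h|^{n_0-5}\,T^{1.485}.$$
Since $\Theta\le1$, Hölder's inequality gives $\sum_h|h|^{n_0-5}\le CT^{10/n_0}$. Thus $\Theta$ satisfies the last two bounds in (C.1) with $\gamma=1.485+20/n_0=1.49$.

For the first bound, (C.3) gives
$$|\partial^r(\Delta_{uw}^{n_0})|\le C\big(\Delta_{uw}^{n_0}+\beta_u^{n_0}\beta_w^{n_0}\big),\qquad |\partial^r(\Lambda_u^{n_0})|\le C\big(\Lambda_u^{n_0}+\beta_u^{n_0}\big).$$
The sums over $u,w$ are bounded by (C.2). Hence $\Theta$ is $1.49$-tame.

Another application of the chain rule shows that $f$ is $1.49$-tame. Since $f$ is supported in $\mathcal O$, it satisfies (C.1) on all of $\mathbb R^{p\times T}$. In particular, $\sum_{i,t}|\partial^4f|\le CT^{7/4}$.

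**Step 4. Interpolation.** By (2.5), $\mathbb P(\max_{i,t}|X_{it}|>1)\to0$. We may therefore replace the entries by copies of $x=X_{11}1_{\{|X_{11}|\le1\}}$. Integration of the tail gives
$$|\mathbb Ex|+|\mathbb Ex^2-T^{-1}|+\mathbb E|x|^5=o(T^{-2}),\qquad \mathbb Ex^3=O(T^{-3/2}),\qquad \mathbb Ex^4=O(T^{-2}\log T).$$

Let $X^\theta$ have independent entries. Each is distributed as $x$ with probability $\theta$, and as $N(0,1/T)$ otherwise. Let $X^{\theta,it}$ be this matrix with entry $(i,t)$ set to zero. Differentiate in $\theta$, and expand in each entry with a remainder of order five. Uniformly in $\theta$,
$$\frac d{d\theta}\mathbb Ef(X^\theta)=\frac{\mathbb Ex^3}6\sum_{i,t}\mathbb E\,\partial^3f(X^{\theta,it})+\frac{\mathbb Ex^4-3T^{-2}}{24}\sum_{i,t}\mathbb E\,\partial^4f(X^{\theta,it})+o(1).$$

The entry $X^\theta_{it}$ is independent of $X^{\theta,it}$. It has mean $o(T^{-2})$ and second moment $O(T^{-1})$. Restoring it therefore changes $\mathbb E\,\partial^3f$ by $O(T^{-1})$ and $\mathbb E\,\partial^4f$ by $O(T^{-1/2})$. By Step 3,
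$$\Big|\frac d{d\theta}\mathbb Ef(X^\theta)\Big|\le CT^{-3/2}\big(T^{1.49}+T\big)+CT^{-2}(\log T)\big(T^{7/4}+T^{3/2}\big)+o(1)=o(1).$$
Integration over $\theta\in[0,1]$ completes the proof. ∎

## References

Bhattacharjee, M. and Bose, A. (2016). Large sample behaviour of high dimensional autocovariance matrices. *Ann. Statist.* **44**.

Bi, D., Han, X., Nie, A. and Yang, Y. (2022). Spiked eigenvalues of high-dimensional sample autocovariance matrices: CLT and applications. Preprint.

Bykhovskaya, A. and Gorin, V. (2022). Cointegration in large VARs. *Ann. Statist.* **50**.

Chang, J., He, J., Li, W. and Lin, C. (2026). An adaptive $L_2$-type test for high-dimensional white noise. arXiv:2609.33418.

Chang, J., Yao, Q. and Zhou, W. (2017). Testing for high-dimensional white noise using maximum cross-correlations. *Biometrika* **104**.

Chapuy, G., Marcus, M. and Schaeffer, G. (2009). A bijection for rooted maps on orientable surfaces. *SIAM J. Discrete Math.* **23**.

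Chen, G. and Lyu, X. (2026). Tracy–Widom law for sample covariance matrices under quadratic form concentration. arXiv:2610.41416.

Ding, X. and Yang, F. (2018). A necessary and sufficient condition for edge universality at the largest singular values of covariance matrices. *Ann. Appl. Probab.* **28**.

Drmota, M. (1997). Systems of functional equations. *Random Structures Algorithms* **10**.

El Karoui, N. (2007). Tracy–Widom limit for the largest eigenvalue of a large class of complex sample covariance matrices. *Ann. Probab.* **35**.

Feldheim, O. N. and Sodin, S. (2010). A universality result for the smallest eigenvalues of certain sample covariance matrices. *Geom. Funct. Anal.* **20**.

Forrester, P. J. and Rains, E. M. (2001). Interrelationships between orthogonal, unitary and symplectic matrix ensembles. In *Random Matrix Models and Their Applications*, MSRI Publ. **40**.

Johnstone, I. M. (2001). On the distribution of the largest eigenvalue in principal components analysis. *Ann. Statist.* **29**.

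Knowles, A. and Yin, J. (2017). Anisotropic local laws for random matrices. *Probab. Theory Related Fields* **169**.

Lam, C. and Yao, Q. (2012). Factor modeling for high-dimensional time series: inference for the number of factors. *Ann. Statist.* **40**.

Lee, J. O. and Schnelli, K. (2016). Tracy–Widom distribution for the largest eigenvalue of real sample covariance matrices with general population. *Ann. Appl. Probab.* **26**.

Lee, J. O. and Yin, J. (2014). A necessary and sufficient condition for edge universality of Wigner matrices. *Duke Math. J.* **163**.

Li, Z., Lam, C., Yao, J. and Yao, Q. (2019). On testing for high-dimensional white noise. *Ann. Statist.* **47**. arXiv:1808.03545.

Li, Z., Pan, G. and Yao, J. (2015). On singular value distribution of large-dimensional autocovariance matrices. *J. Multivariate Anal.* **137**.

Li, Z., Wang, Q. and Yao, J. (2017). Identifying the number of factors from singular values of a large sample auto-covariance matrix. *Ann. Statist.* **45**.

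Liu, D.-Z. and Zou, G. (2025). Edge universality for inhomogeneous random matrices. arXiv:2508.17838.

Loubaton, P. and Tieplova, D. (2019). On the behaviour of large empirical autocovariance matrices between the past and the future. arXiv:1911.08933.

Okounkov, A. (2000). Random matrices and random permutations. *Int. Math. Res. Not.* **2000**.

Onatski, A. (2009). Testing hypotheses about the number of factors in large factor models. *Econometrica* **77**.

Soshnikov, A. (1999). Universality at the edge of the spectrum in Wigner random matrices. *Comm. Math. Phys.* **207**.

Soshnikov, A. (2002). A note on universality of the distribution of the largest eigenvalues in certain sample covariance matrices. *J. Stat. Phys.* **108**.

Tao, T. and Vu, V. (2011). Random matrices: universality of local eigenvalue statistics. *Acta Math.* **206**.

Tieplova, D. and Loubaton, P. (2021). On the largest singular values of certain large random matrices with application to the estimation of the minimal dimension of the state-space representations of high-dimensional time series. arXiv:2110.11627.

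Wang, Q. and Yao, J. (2016). Moment approach for singular values distribution of a large auto-covariance matrix. *Ann. Inst. Henri Poincaré Probab. Stat.* **52**.
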